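\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\om}{\Omega}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{A short proof of unique solvability for second order linear elliptic equations with $L^1$-data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Dirichlet problems for the mutually adjoint equations
\[
-\dv(ADu)+\dv(ub)+cu=\dv F \quad\text{and}\quad -\dv(ADv)-b\cdot Dv+cv=\dv G
\]
on a bounded $C^1$-domain in $\rn$, $n\ge2$, where $A$ is symmetric, uniformly elliptic, and VMO, $b\in L^{n,1}$, and $0\le c\in L^{\frac n2,1}\cap L^s$ with $s>1$. Kim and Oh proved that these problems are uniquely solvable in $W^{1,n,1}_0$ and $W^{1,\frac{n}{n-1},\infty}_0$, respectively. We give a short proof of their theorem. With $-b\cdot Dv+cv$ as the unknown, the second problem becomes a Fredholm equation in $L^1$, and the adjoint equation in $L^\infty$ is exactly the first problem. A single test function shows that the kernel is trivial. We also give a short proof of their theorem on strong and very weak solutions.
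\end{abstract}

\section{Introduction}

In what follows, $\om$ denotes a bounded domain in $\rn$ with $n\ge2$, and $n'=\frac{n}{n-1}$. We are concerned with the Dirichlet problems
\begin{align}
-\sum_{i,j=1}^n a^{ij}D_{ij}u+b\cdot Du+cu&=f \ \text{ in }\om, & u&=0\ \text{ on }\partial\om, \label{nondiv}\\
-\dv(ADu)+\dv(ub)+cu&=\dv F \ \text{ in }\om, & u&=0\ \text{ on }\partial\om, \label{div}
\end{align}
and with their formal adjoints
\begin{align}
-\sum_{i,j=1}^n D_{ij}(a^{ij}v)-\dv(vb)+cv&=\dv G \ \text{ in }\om, & v&=0\ \text{ on }\partial\om, \label{nondiv*}\\
-\dv(ADv)-b\cdot Dv+cv&=\dv G \ \text{ in }\om, & v&=0\ \text{ on }\partial\om. \label{div*}
\end{align}
The matrix $A=[a^{ij}]$ is defined on $\rn$ and is subject to three standing hypotheses:
\begin{enumerate}
\item[(A1)] $a^{ij}=a^{ji}$ for all $i$ and $j$.
\item[(A2)] The eigenvalues of $A$ lie everywhere in $[\delta,\delta^{-1}]$, where $\delta\in(0,1)$ is fixed.
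\item[(A3)] Each $a^{ij}$ has vanishing mean oscillation.
\end{enumerate}

When $b$ and $c$ vanish, the $W^{2,p}$-theory of \eqref{nondiv} and the $W^{1,p}$-theory of \eqref{div} are available for all $1<p<\infty$; see \cite{AQ,CT,CFL}. Drifts in $L^n$ are treated, for restricted ranges of $p$, in \cite{KK,KimKim,Krylov} among others. For data in $L^1$, one can only expect the gradient of a solution to lie in the Lorentz space $L^{n',\infty}$, so that $L^{n,1}$ is the natural class for $b$. For such drifts, Betta, Mercaldo, Murat, and Porzio \cite{BMMP} constructed renormalized solutions with measure data, and Sakellaris \cite{Sak} estimated Green's function and its gradient when $n\ge3$. Unique solvability of \eqref{nondiv}--\eqref{div*} in the endpoint spaces was established by Kim and Oh \cite{KO}. For the Laplacian, their results have since been extended in \cite{KLO} to measure data and nonzero boundary values.

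\medskip

Our first purpose is to give a short proof of the main theorem of \cite{KO}. We write $W^{k,p,q}(\om)$ for the space of functions whose derivatives up to order $k$ lie in $L^{p,q}(\om)$, and $W^{1,p,q}_0(\om)$ for the functions in $W^{1,p,q}(\om)$ with zero trace. A function in the latter space is called a weak solution of \eqref{div} or \eqref{div*} if it satisfies the equation in the sense of distributions. We shall see that all products in these equations are integrable.

\begin{thm}[{\cite[Theorem 1.1]{KO}}]\label{main}
Suppose that $\om$ is of class $C^1$ and that
\begin{equation}\label{hyp}
b\in L^{n,1}(\om;\rn),\qquad 0\le c\in L^{\frac n2,1}(\om)\cap L^s(\om)\quad\text{for some }s\in(1,\tfrac32).
\end{equation}
Then the following statements hold with a constant $C=C(n,\om,A,b,c)$.
\begin{enumerate}[\upshape(i)]
\item If $F\in L^{n,1}(\om;\rn)$, then \eqref{div} has exactly one weak solution $u\in W^{1,n,1}_0(\om)$, and
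\[
\|u\|_{W^{1,n,1}(\om)}\le C\|F\|_{L^{n,1}(\om;\rn)}.
\]
\item If $G\in L^{n',\infty}(\om;\rn)$, then \eqref{div*} has exactly one weak solution $v\in W^{1,n',\infty}_0(\om)$, and
\[
\|v\|_{W^{1,n',\infty}(\om)}\le C\|G\|_{L^{n',\infty}(\om;\rn)}.
\]
\end{enumerate}
\end{thm}

Suppose that $\dv A=(\sum_i D_ia^{ij})_j$ is locally integrable, and put $\tilde b=\dv A+b$. Weak solutions of \eqref{nondiv} are then defined as those of $-\dv(ADu)+\tilde b\cdot Du+cu=f$. Every $f\in L^1(\om)$ is the divergence of a field $G$ with $\|G\|_{L^{n',\infty}}\le C\|f\|_{L^1}$; see \eqref{N} and \eqref{J}. Thus Part (ii), with $-\tilde b$ in place of $b$, gives the following result for $L^1$-data.

\begin{corollary}\label{cor1}
Suppose that $\om$ is of class $C^1$ and that \eqref{hyp} holds with $\tilde b$ in place of $b$. If $f\in L^1(\om)$, then \eqref{nondiv} has exactly one weak solution $u\in W^{1,n',\infty}_0(\om)$, and $\|u\|_{W^{1,n',\infty}(\om)}\le C(n,\om,A,b,c)\|f\|_{L^1(\om)}$.
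\end{corollary}

\begin{rmk}
The constant in Theorem \ref{main} has the same dependence as in \cite{KO}. We obtain it from the norm of an inverse operator and have no formula for it. In contrast, the bounds in \cite{Sak}, which are proved by symmetrization, depend on the drift only through its norm.
\end{rmk}

Our second purpose is to treat the companion theorem of \cite{KO} in the same spirit. Let
\[
Lu=-\sum_{i,j=1}^n a^{ij}D_{ij}u+b\cdot Du+cu,\qquad
\mathcal D=\{\psi\in C^{1,1}(\overline\om):\psi=0\text{ on }\partial\om\}.
\]
For $b$ and $c$ in $L^{n,1}$, we call $v\in L^{n',\infty}(\om)$ a very weak solution of \eqref{nondiv*} if
\begin{equation}\label{vw}
\int_\om v\,L\psi\,dx=-\int_\om G\cdot D\psi\,dx\quad\text{for all }\psi\in\mathcal D.
\end{equation}

\begin{thm}[{\cite[Theorem 1.4]{KO}}]\label{second}
Suppose that $\om$ is of class $C^{1,1}$, $b\in L^{n,1}(\om;\rn)$, and $0\le c\in L^{n,1}(\om)$. Then the following statements hold with a constant of the form $C=C(n,\om,A,b)(1+\|c\|_{L^{n,1}(\om)})$.
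\begin{enumerate}[\upshape(i)]
\item If $f\in L^{n,1}(\om)$, then \eqref{nondiv} has exactly one strong solution $u\in W^{2,n,1}(\om)\cap W^{1,n,1}_0(\om)$, and
\[
\|u\|_{W^{2,n,1}(\om)}\le C\|f\|_{L^{n,1}(\om)}.
\]
\item If $G\in L^1(\om;\rn)$, then \eqref{nondiv*} has exactly one very weak solution $v\in L^{n',\infty}(\om)$, and
\[
\|v\|_{L^{n',\infty}(\om)}\le C\|G\|_{L^1(\om;\rn)}.
\]
\end{enumerate}
\end{thm}

Very weak solutions of \eqref{div} are defined by writing that problem as \eqref{nondiv*} with $-\tilde b$ in place of $b$. Part (ii) therefore contains the next result.

\begin{corollary}\label{cor2}
Suppose that the hypotheses of Theorem \ref{second} hold with $\tilde b$ in place of $b$. If $F\in L^1(\om;\rn)$, then \eqref{div} has exactly one very weak solution $u\in L^{n',\infty}(\om)$, and $\|u\|_{L^{n',\infty}(\om)}\le C\|F\|_{L^1(\om;\rn)}$ with $C$ as in that theorem.
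\end{corollary}

In \cite{KO}, Theorem \ref{main} is proved by applying the method of continuity twice, with values in Sobolev-Lorentz spaces of negative order. This calls for interpolation, duality, and density theorems for Sobolev-Lorentz spaces, for Gerhardt-type estimates, and for a bound on distribution functions. Part (ii) needs one more approximation argument, because $C_c^\infty(\om)$ is not dense in $W^{1,n',\infty}_0(\om)$.

We avoid these steps by a change of unknown. In \eqref{div*} we solve for the lower order term $-b\cdot Dv+cv$, which lies in $L^1(\om)$. The problem becomes an equation for an operator $I+T$ on $L^1(\om)$, and \eqref{div} turns out to be the equation for its adjoint $I+K$ on $L^\infty(\om)$. Since bounded functions are dense in $L^1(\om)$, the identity $T^*=K$ can be checked inside $W^{1,2}_0(\om)$. The operator $K$ is compact, so both parts of the theorem follow once $I+K$ is shown to be injective. The only elliptic theory used for Theorem \ref{main} is the $W^{1,p}$-theorem for $b=0$ and $c=0$, on which \cite{KO} rests as well. No result of \cite{KO} is assumed.

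Our contribution is this reduction; the ideas that enter it are known. Combining the Fredholm alternative with a maximum principle is classical; see Trudinger \cite{Tru} and \cite[Chapter 8]{GT}. The pairing of $L^1$-data with bounded solutions is due to Stampacchia \cite{Sta}, and Droniou \cite{Dro1} applied it to equations with drifts. Viewing a drift composed with a Green operator as an operator on $L^1$ is familiar from the theory of Kato classes \cite{CZ,Kin}. The approximation of critical coefficients by bounded ones is the device behind the estimates in \cite{Ger} and \cite[Section 3]{KO}. The logarithmic test function argument comes from \cite{Tru,Dro2,Boc}, and a version of it is \cite[Lemma 4.1]{KO}. For Theorem \ref{second}, we keep the Aleksandrov principle and the duality argument of \cite{KO}, while compactness replaces the Gagliardo-Nirenberg inequalities and the method of continuity.

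Section 2 collects the classical facts that we need. In Section 3 we introduce the operators $K$ and $T$. Theorem \ref{main} is proved in Section 4 and Theorem \ref{second} in Section 5.

\section{Preliminaries}

In this section $\om$ is at least Lipschitz. The norms of $L^p(\om)$ and $L^{p,q}(\om)$ are written $\|\cdot\|_p$ and $\|\cdot\|_{p,q}$, for vector fields as well as for functions, and $p'$ is the conjugate exponent of $p$.

\subsection{Lorentz spaces and Riesz potentials}

Let $1\le p_1<p<p_2\le\infty$ and $1\le q\le\infty$. The following facts can be found in \cite[Chapter 4]{BS} and \cite[Chapter 5]{BL}. The space $L^{p,q}(\om)$ is a Banach space, and
\[
L^{p_2}(\om)\hookrightarrow L^{p,1}(\om)\hookrightarrow L^p(\om)\hookrightarrow L^{p,\infty}(\om)\hookrightarrow L^{p_1}(\om).
\]
Bounded functions are dense in $L^{p,1}(\om)$. H\"older's inequality $\|fg\|_1\le C\|f\|_{p,1}\|g\|_{p',\infty}$ holds, and $L^{p,1}(\om)^*=L^{p',\infty}(\om)$. By the Marcinkiewicz theorem, a linear operator that is bounded on $L^{p_1}(\om)$ and on $L^{p_2}(\om)$ is bounded on $L^{p,q}(\om)$.

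For $f\in L^1(\om)$, define
\[
Jf(x)=\int_\om\frac{|f(y)|}{|x-y|^{n-1}}\,dy,\qquad
Nf(x)=\frac1{\sigma_n}\int_\om\frac{x-y}{|x-y|^n}f(y)\,dy,
\]
where $\sigma_n$ is the area of the unit sphere. Since $Nf$ is the gradient of the Newtonian potential of $f$,
\begin{equation}\label{N}
\dv Nf=f\quad\text{and}\quad |Nf|\le CJf\quad\text{in }\om.
\end{equation}
Let $r$ be an exponent with $1<r<n$ and $r\ge\frac n2$. Then
\begin{equation}\label{J}
\|Jf\|_{n',\infty}\le C\|f\|_1,\qquad \|Jf\|_\infty\le C\|f\|_{n,1},\qquad \|Jf\|_{n,1}\le C\|f\|_{r,1}.
\end{equation}
The first inequality is the weak type estimate for Riesz potentials \cite[Chapter V, Theorem 1]{Stein}. The second is H\"older's inequality, as $|x|^{1-n}\in L^{n',\infty}(\rn)$. The third follows from O'Neil's estimate $\|Jf\|_{nr/(n-r),1}\le C\|f\|_{r,1}$ \cite[Theorem 2.6]{ONeil}, as $\frac{nr}{n-r}\ge n$.

\subsection{Sobolev-Lorentz spaces}

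The Sobolev inequalities that we need are direct consequences of \eqref{J}.

\begin{lem}\label{sob}
For $r$ as above, there is $C=C(n,\om,r)$ such that
\[
\|w\|_\infty\le C\|w\|_{W^{1,n,1}(\om)}\quad\text{and}\quad \|cw\|_1\le C\|c\|_{r,1}\|w\|_{W^{1,n',\infty}(\om)}
\]
whenever the right-hand sides are finite.
\end{lem}

\begin{proof}
Put $h=|w|+|Dw|$. Sobolev's pointwise estimate states that $|w|\le CJh$ a.e.\ for $w\in W^{1,1}(\om)$; see \cite[Lemma 4.15]{AF} for smooth $w$, the general case following by approximation. The first inequality now follows from \eqref{J}. So does the second, because Tonelli's theorem gives
\[
\|cw\|_1\le C\int_\om|c|\,Jh\,dx=C\int_\om (Jc)\,h\,dx\le C\|Jc\|_{n,1}\|h\|_{n',\infty}.\qedhere
\]
\end{proof}

We next recall the $L^p$-theory for the principal parts. Part (i) is due to Auscher and Qafsaoui \cite{AQ}. Part (ii) is due to Chiarenza, Frasca, and Longo \cite{CFL} (see \cite{CT} for $n=2$), and is used only for Theorem \ref{second}.

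\begin{thm}\label{Lp}
Let $1<p<\infty$.
\begin{enumerate}[\upshape(i)]
\item If $\om$ is of class $C^1$ and $F\in L^p(\om;\rn)$, then exactly one $u\in W^{1,p}_0(\om)$ satisfies $-\dv(ADu)=\dv F$, and $\|u\|_{W^{1,p}(\om)}\le C(n,\om,A,p)\|F\|_p$.
\item If $\om$ is of class $C^{1,1}$ and $f\in L^p(\om)$, then exactly one $u\in W^{2,p}(\om)\cap W^{1,p}_0(\om)$ satisfies $-\sum a^{ij}D_{ij}u=f$, and $\|u\|_{W^{2,p}(\om)}\le C(n,\om,A,p)\|f\|_p$.
\end{enumerate}
\end{thm}

We denote these solutions by $SF$ and $Rf$; by uniqueness, they do not depend on $p$. Applying the Marcinkiewicz theorem to $D^\alpha S$ with $|\alpha|\le1$ and to $D^\alpha R$ with $|\alpha|\le2$, we get
\begin{equation}\label{SR}
\|SF\|_{W^{1,p,q}(\om)}\le C\|F\|_{p,q},\qquad \|Rf\|_{W^{2,p,q}(\om)}\le C\|f\|_{p,q}
\end{equation}
for $1<p<\infty$ and $1\le q\le\infty$. Uniqueness persists in these classes, because $L^{p,q}(\om)\subset L^{p_1}(\om)$ for $1<p_1<p$. In particular, for $u\in W^{1,p,q}_0(\om)$ and $F\in L^{p,q}(\om;\rn)$,
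\begin{equation}\label{iff}
-\dv(ADu)=\dv F\quad\text{if and only if}\quad u=SF.
\end{equation}

\section{The lower order terms as compact operators}

In this section and the next, we assume the hypotheses of Theorem \ref{main}. Take $r=\frac n2$ if $n\ge3$, and any $r\in(1,s)$ if $n=2$. In both cases $r$ is admissible in \eqref{J} and $c\in L^{r,1}(\om)$. Define
\[
Bu=ub+N(cu),\qquad Mv=-b\cdot Dv+cv.
\]
Thus $\dv Bu=\dv(ub)+cu$ and $Mv$ are the lower order terms in \eqref{div} and \eqref{div*}. By \eqref{N}, \eqref{J}, H\"older's inequality, and Lemma \ref{sob},
\begin{equation}\label{BM}
\|Bu\|_{n,1}\le C\kappa\|u\|_\infty,\qquad \|Mv\|_1\le C\kappa\|v\|_{W^{1,n',\infty}(\om)},
\end{equation}
where $\kappa=\|b\|_{n,1}+\|c\|_{r,1}$ and $C=C(n,\om,r)$. We set
\[
K=SB\quad\text{and}\quad T=MSN.
\]
These are bounded operators on $L^\infty(\om)$ and $L^1(\om)$, respectively, since each arrow in the following two chains is bounded:
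\begin{gather*}
L^\infty\xrightarrow{\ B\ }L^{n,1}\xrightarrow{\ S\ }W^{1,n,1}_0\hookrightarrow L^\infty,\\
L^1\xrightarrow{\ N\ }L^{n',\infty}\xrightarrow{\ S\ }W^{1,n',\infty}_0\xrightarrow{\ M\ }L^1.
\end{gather*}
As $n'\le2\le n$, we have $W^{1,n,1}_0(\om)\hookrightarrow W^{1,2}_0(\om)\hookrightarrow W^{1,n',\infty}_0(\om)$. Hence, for $u\in L^\infty(\om)$, the function $Ku$ lies in $W^{1,2}_0(\om)$ and
\begin{equation}\label{key}
\int_\om AD(Ku)\cdot D\vp\,dx=\int_\om u\,M\vp\,dx\quad\text{for all }\vp\in W^{1,2}_0(\om).
\end{equation}
Indeed, for $\vp\in C_c^\infty(\om)$ this is the equation $-\dv(AD(Ku))=\dv(ub)+cu$, and by \eqref{BM} both sides are continuous in $\vp\in W^{1,2}_0(\om)$.

\begin{lem}\label{cpt}
The operator $K$ is compact on $L^\infty(\om)$, and $T^*=K$.
\end{lem}

\begin{proof}
If $b$ and $c$ are bounded, then $B$ is bounded from $L^\infty(\om)$ into $L^\infty(\om;\rn)$. So $K$ is bounded from $L^\infty(\om)$ into $W^{1,p}(\om)$ for $p>n$, and the latter space is compactly embedded in $L^\infty(\om)$. In general, $K$ depends linearly on $(b,c)$ and has norm at most $C(n,\om,A,r)\kappa$. Since bounded pairs are dense in $L^{n,1}\times L^{r,1}$, the operator $K$ is a norm limit of compact operators and hence compact.

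Now let $u,f\in L^\infty(\om)$. Then $v=SNf$ belongs to $W^{1,2}_0(\om)$ and solves $-\dv(ADv)=f$. Test this equation with $Ku$, and take $\vp=v$ in \eqref{key}. By the symmetry of $A$,
\[
\int_\om f\,Ku\,dx=\int_\om ADv\cdot D(Ku)\,dx=\int_\om u\,Mv\,dx=\int_\om u\,Tf\,dx.
\]
Since bounded $f$ are dense in $L^1(\om)$, this proves that $T^*=K$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The sign of $c$ enters only through the following lemma.

\begin{lem}\label{inv}
The operators $I+K$ on $L^\infty(\om)$ and $I+T$ on $L^1(\om)$ have bounded inverses.
\end{lem}

\begin{proof}
A bounded operator on a Banach space is invertible if its adjoint is. By Lemma \ref{cpt} and the Fredholm alternative, we therefore only have to show that $I+K$ is injective.

Let $u\in L^\infty(\om)$ satisfy $u=-Ku$. Then $u\in W^{1,2}_0(\om)$, and \eqref{key} reads
\[
\int_\om ADu\cdot D\vp\,dx=\int_\om(ub\cdot D\vp-cu\vp)\,dx\quad\text{for all }\vp\in W^{1,2}_0(\om).
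\]
For $\ep>0$, the functions $\vp=u/(\ep+|u|)$ and $w_\ep=\log(1+|u|/\ep)$ belong to $W^{1,2}_0(\om)$, and
\[
D\vp=\frac{\ep\,Du}{(\ep+|u|)^2},\qquad |Dw_\ep|=\frac{|Du|}{\ep+|u|},\qquad cu\vp\ge0.
\]
Inserting this $\vp$ and dividing by $\ep$, we obtain
\[
\delta\int_\om|Dw_\ep|^2\,dx\le\int_\om|b|\,|Dw_\ep|\,dx.
\]
Thus $\|Dw_\ep\|_2\le\delta^{-1}\|b\|_2$, and by Poincar\'e's inequality $\|w_\ep\|_2$ is bounded independently of $\ep$. But $w_\ep$ increases to $\infty$ on $\{u\ne0\}$ as $\ep\downarrow0$. Hence $u=0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(i)}]
Every $u\in W^{1,n,1}_0(\om)$ is bounded. By \eqref{iff}, such a function solves \eqref{div} if and only if $u=S(F-Bu)$, that is,
\[
(I+K)u=SF.
\]
By Lemma \ref{inv}, this equation has exactly one solution $u\in L^\infty(\om)$, and $\|u\|_\infty\le C\|SF\|_\infty\le C\|F\|_{n,1}$. The formula $u=S(F-Bu)$, together with \eqref{SR} and \eqref{BM}, shows that this solution lies in $W^{1,n,1}_0(\om)$ and satisfies the asserted estimate.
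\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(ii)}]
By \eqref{N} and \eqref{iff}, a function $v\in W^{1,n',\infty}_0(\om)$ solves \eqref{div*} if and only if $v=S(G-NMv)$. In that case $f=Mv\in L^1(\om)$ satisfies
\begin{equation}\label{fv}
(I+T)f=MSG\quad\text{and}\quad v=S(G-Nf).
\end{equation}
By Lemma \ref{inv}, these equations determine $f$ and then $v$, which proves uniqueness. Conversely, define $f\in L^1(\om)$ and $v\in W^{1,n',\infty}_0(\om)$ by \eqref{fv}. Then $Mv=MSG-Tf=f$, so $v$ is a solution. Finally,
\[
\|v\|_{W^{1,n',\infty}(\om)}\le C\left(\|G\|_{n',\infty}+\|f\|_1\right)\le C\|G\|_{n',\infty}.\qedhere
\]
\end{proof}

\begin{rmk}
Condition (A3) and the $C^1$-regularity of $\om$ were used only through Theorem \ref{Lp} (i), which is needed only for $p_0'\le p\le p_0$ with a single $p_0>n$. When $n=2$, the Meyers-type estimate of Gr\"oger \cite{Gro} and duality provide such a $p_0$ for every bounded Lipschitz domain and every measurable $A$ satisfying (A1) and (A2). In the plane, Theorem \ref{main} therefore holds in that generality.
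\end{rmk}

\section{Proof of Theorem \ref{second}}

We now assume the hypotheses of Theorem \ref{second} and write $X=W^{2,n,1}(\om)\cap W^{1,n,1}_0(\om)$. By Lemma \ref{sob},
\begin{equation}\label{C1}
\|u\|_\infty+\|Du\|_\infty\le C\|u\|_{W^{2,n,1}(\om)}\quad\text{for all }u\in X.
\end{equation}
In particular, $L$ is bounded from $X$ into $L^{n,1}(\om)$. The place of Lemma \ref{inv} is taken by the Aleksandrov maximum principle \cite[Theorem 9.1]{GT}, in the following form.

\begin{thm}\label{ABP}
If $u\in W^{2,n}(\om)\cap C(\overline\om)$ vanishes on $\partial\om$ and $Lu\in L^n(\om)$, then $\|u\|_\infty\le C\|Lu\|_n$, where $C$ depends only on $n$, $\delta$, $\operatorname{diam}\om$, and $\|b\|_n$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{second} \textup{(i)}]
By \eqref{SR}, $R$ is an isomorphism from $L^{n,1}(\om)$ onto $X$. We have $LR=I+Q$, where
\[
Qf=b\cdot D(Rf)+c\,Rf.
\]
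By \eqref{C1}, the norm of $Q$ on $L^{n,1}(\om)$ is at most $C(\|b\|_{n,1}+\|c\|_{n,1})$. If $b$ and $c$ are bounded, then $Q$ is compact, because $X$ is compactly embedded in $W^{1,2n}(\om)$ and $L^{2n}(\om)\hookrightarrow L^{n,1}(\om)$. By approximation, as in Lemma \ref{cpt}, $Q$ is compact in general. Since $X\subset W^{2,n}(\om)\subset C(\overline\om)$, Theorem \ref{ABP} shows that $I+Q$ is injective. Hence $L:X\to L^{n,1}(\om)$ is an isomorphism.

To find the dependence of the constant on $c$, apply this conclusion to the operator $L-c$, which has no zero order term, and use Theorem \ref{ABP} once more. For $u\in X$ we get
\[
\|u\|_{W^{2,n,1}(\om)}\le C\left(\|Lu\|_{n,1}+\|c\|_{n,1}\|u\|_\infty\right)\le C(1+\|c\|_{n,1})\|Lu\|_{n,1}
\]
with $C=C(n,\om,A,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second} \textup{(ii)}]
By Part (i) and \eqref{C1}, the functional
\[
f\mapsto-\int_\om G\cdot D(L^{-1}f)\,dx
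\]
on $L^{n,1}(\om)$ has norm at most $C(1+\|c\|_{n,1})\|G\|_1$. It is represented by some $v\in L^{n',\infty}(\om)$ satisfying the asserted estimate, and the choice $f=L\psi$ gives \eqref{vw}.

For uniqueness, we first show that $\mathcal D$ is dense in $Y=W^{2,2n}(\om)\cap W^{1,2n}_0(\om)$, by the standard reflection argument that is also used in \cite{KO}. Split a function in $Y$ by a partition of unity. The interior piece is approximated by mollification. For a boundary piece, flatten the boundary by a $C^{1,1}$-change of variables; this preserves $W^{2,2n}$, $C^{1,1}$, and zero boundary values. The result is a compactly supported $u\in W^{2,2n}(\rn_+)$ with zero trace. Its odd extension lies in $W^{2,2n}(\rn)$, since the tangential derivatives of $u$ have zero trace and $D_nu$ extends evenly. Mollification with a radial kernel gives smooth approximations that are odd in $x_n$ and so vanish on $\{x_n=0\}$. Transforming back proves the density.

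Now let $v\in L^{n',\infty}(\om)$ satisfy \eqref{vw} with $G=0$. The functional $u\mapsto\int_\om v\,Lu\,dx$ is continuous on $X$ and vanishes on $\mathcal D$, hence on $Y$. Moreover, $Y$ is dense in $X$, because it contains $Rf$ for every bounded $f$. So the functional vanishes on $X$. Since $L$ maps $X$ onto $L^{n,1}(\om)$, we conclude that $v=0$.
\end{proof}

\end{document}
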